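\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[hmargin=3cm,vmargin=3.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{introthm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\sHom}{\underline{Hom}}
\DeclareMathOperator{\sEnd}{\underline{End}}
\DeclareMathOperator{\GP}{GP}
\DeclareMathOperator{\sGP}{\underline{GP}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\fgmod}{mod}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\coker}{coker}
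\DeclareMathOperator{\gldim}{gl.dim}
\DeclareMathOperator{\pdim}{p.dim}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\DA}{\mathcal{D}A}
\newcommand{\Dfd}{\mathcal{D}_{\mathrm{fd},e}}
\newcommand{\uA}{\underline{A}}
\newcommand{\Aenv}{A^{\varepsilon}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ltens}{\otimes^{\mathbf{L}}}
\newcommand{\isoto}{\xrightarrow{\sim}}

\title[Cluster-tilting via injective resolutions]{Internally Calabi--Yau algebras and cluster-tilting via injective resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Pressland's theorem that a Noetherian internally $d$-Calabi--Yau algebra $A$, with $A/AeA$ finite dimensional, is the endomorphism algebra of a $(d-1)$-cluster-tilting Gorenstein projective $eAe$-module. The proof uses only resolutions of modules, and shows that the hypothesis is needed on just one side. When $A$ is bimodule internally $d$-Calabi--Yau, we obtain the $(d-1)$-Calabi--Yau property of the stable category by applying the duality of $A$ to a single complex with $d+1$ terms, without using dg-algebras or Verdier quotients.
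\end{abstract}
\maketitle

\section{Introduction}

A cluster algebra with frozen variables is typically modelled by a Frobenius category which is stably $2$-Calabi--Yau and has a cluster-tilting object. Keller--Reiten \cite[\S5.4]{KR} found that the endomorphism algebra of such an object satisfies a $3$-Calabi--Yau duality away from the projective-injective summands. Pressland \cite{P} took this property as the definition of an internally Calabi--Yau algebra, and showed how to construct a Frobenius category from the algebra, extending a theorem of Amiot--Iyama--Reiten \cite[\S2]{AIR} on bimodule Calabi--Yau algebras. Our aim is to give a more elementary proof of this result, in both its forms.

In Section~\ref{s:defs} we recall the definitions and extract the two consequences of them that we need. In Section~\ref{s:ct} we prove the main theorem of \cite{P}. Here and below $d\geq2$, as in \cite[\S1]{P}, so that $(d-1)$-cluster-tilting objects are defined.

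\begin{introthm}[{\cite[Thm.~4.1]{P}}]\label{t:one}
Suppose that $A$ is a Noetherian algebra, that $e\in A$ is an idempotent for which $\uA=A/AeA$ is finite dimensional, and that $A$ and $A^{\op}$ are internally $d$-Calabi--Yau with respect to $e$. Then $B=eAe$ has the following properties.
\begin{itemize}
\item[(i)] It is Iwanaga--Gorenstein, of Gorenstein dimension at most $d$. In particular, the category $\GP(B)$ of Gorenstein projective $B$-modules is Frobenius.
\item[(ii)] The module $eA$ is a $(d-1)$-cluster-tilting object of $\GP(B)$.
\item[(iii)] Right multiplication induces isomorphisms of algebras $A\isoto\End_B(eA)^{\op}$ and $\uA\isoto\sEnd_B(eA)^{\op}$.
\end{itemize}
\end{introthm}

The proof in \cite{P} follows that in \cite{AIR}. It analyses the cone of $Ae\ltens_BeA\to A$, makes three spectral sequence arguments, and obtains the cluster-tilting property by passing back and forth between $\GP(B)$ and $\GP(B^{\op})$. We instead multiply the minimal injective resolutions of $A$ and $Ae$ by $e$. Parts (i) and (iii) can be read off from the result, and (ii) follows by counting syzygies. Right modules play almost no role, and the assumption on $A^{\op}$ turns out to be redundant (Remark~\ref{r:onesided}). We also check the functorial finiteness required in (ii), which is left implicit in \cite{P}.

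Section~\ref{s:cy} treats the second form of the result.

\begin{introthm}[{\cite[Thm.~4.10]{P}}]\label{t:two}
Suppose that $A$ is Noetherian and bimodule internally $d$-Calabi--Yau with respect to $e$, and that $\uA$ is finite dimensional. Then \textup{(i)--(iii)} hold, and the stable category $\sGP(B)$ is $(d-1)$-Calabi--Yau.
\end{introthm}

The original proof introduces a dg-algebra using Kalck--Yang's recollement \cite{KY}, applies Iyama--Yang's theorem on Calabi--Yau triples \cite{IY} to a Verdier quotient of its perfect derived category, and embeds $\sGP(B)$ in this quotient using further results of Kalck--Yang and Buchweitz's description of the singularity category. The later related results of Wu \cite{W1,W2} and Tomonaga \cite{T} also work with dg-algebras and their quotient categories. We use none of this. For $X,Y\in\GP(B)$ we write down a complex $K$ of $A$-modules and an $A$-module $M$ with
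\[\Hom_{\DA}(K,M)=\sHom_B(X,Y),\qquad\Hom_{\DA}(M,K[d])=\sHom_B(Y,\Sigma^{d-1}X),\]
so that the duality to be proved is a special case of the one assumed.

Several of the ideas have earlier sources. Lemma~\ref{l:compare} is a form of the comparison of extension groups studied for Artin algebras by Auslander--Platzeck--Todorov \cite{APT}, and the counting of syzygies is the mechanism behind Iyama's higher Auslander correspondence \cite{I}. Proposition~\ref{p:dual} is due to Keller \cite{K} and Pressland \cite{P}. Complexes of $A$-modules arising from exact sequences in a Frobenius category were used by Keller--Reiten \cite{KR} to argue in the opposite direction, and the range of degrees in Lemma~\ref{l:window} is that of the fundamental domain of Amiot \cite{A} and Guo \cite{G}. Our contribution is the direct route to the two theorems. We prove everything that we use, apart from textbook homological algebra and the standard fact recalled after Definition~\ref{d:gp}.

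\section*{Notation and conventions}

Algebras are unital algebras over a field $\KK$, and $\D=\Hom_\KK(-,\KK)$. Modules are left modules, and Noetherian means Noetherian on both sides. We write $\Mod A$ and $\fgmod A$ for the categories of all and of finitely generated $A$-modules, and $\add X$ for the category of summands of finite direct sums of copies of $X$. The derived category of $\Mod A$ is $\DA$, and $\Dfd(A)$ consists of the complexes whose total cohomology is finite dimensional and annihilated by $e$. A complex is perfect if it is quasi-isomorphic to a bounded complex of finitely generated projectives. We always write $B=eAe$ and $\uA=A/AeA$.

\section{Internal Calabi--Yau duality}\label{s:defs}

We begin with the notions appearing in the conclusions of the theorems.

\begin{defn}\label{d:gp}
A Noetherian algebra $B$ is \emph{Iwanaga--Gorenstein}, of Gorenstein dimension at most $d$, if ${}_BB$ and $B_B$ have injective dimension at most $d$. We then put
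\[\GP(B)=\{X\in\fgmod B:\Ext^i_B(X,B)=0\text{ for all }i>0\}.\]
\end{defn}

This is an extension-closed subcategory of $\fgmod B$, and is a Frobenius category with projective-injective objects $\add B$ \cite[\S4.8]{B}. Thus each $X\in\GP(B)$ fits into an exact sequence $0\to X\to P\to\Sigma X\to0$ in $\GP(B)$ with $P\in\add B$. These sequences define the suspension $\Sigma$ of the stable category $\sGP(B)$, whose morphism spaces we denote by $\sHom_B(X,Y)$.

\begin{defn}
An object $T\in\GP(B)$ is \emph{$m$-cluster-tilting} if $\add T$ is functorially finite in $\GP(B)$ and, for $X\in\GP(B)$, each of the conditions
\[\Ext^i_B(T,X)=0\text{ for }0<i<m,\qquad\Ext^i_B(X,T)=0\text{ for }0<i<m\]
is equivalent to $X\in\add T$. The category $\sGP(B)$ is \emph{$m$-Calabi--Yau} if it is $\Hom$-finite and $\D\sHom_B(X,Y)\cong\sHom_B(Y,\Sigma^mX)$, functorially in $X$ and $Y$.
\end{defn}

For the hypotheses, let $\Aenv=A\otimes_\KK A^{\op}$ and $\Omega_A=\RHom_{\Aenv}(A,\Aenv)$, the latter being a complex of bimodules via the inner structure on $\Aenv$.

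\begin{defn}[{\cite[Defns.~2.1, 2.4]{P}}]\label{d:icy}
An algebra $A$ is \emph{internally $d$-Calabi--Yau} with respect to an idempotent $e$ if $\gldim A\leq d$ and there are functorial isomorphisms
\[\D\Ext^i_A(S,N)\cong\Ext^{d-i}_A(N,S),\qquad i\in\mathbb{Z},\]
for perfect $A$-modules $S$ and $N$ with $S$ finite dimensional and $eS=0$.

It is \emph{bimodule internally $d$-Calabi--Yau} with respect to $e$ if $A$ is a perfect $\Aenv$-module of projective dimension at most $d$, and there is a morphism $\psi\colon A\to\Omega_A[d]$ in $\mathcal{D}\Aenv$ whose cone $C$ satisfies $\RHom_A(C,K)=0$ for all $K\in\Dfd(A)$ and $\RHom_{A^{\op}}(C,K)=0$ for all $K\in\Dfd(A^{\op})$.
\end{defn}

Under the hypotheses of Theorem~\ref{t:one}, every finitely generated $A$-module is perfect. Hence $\D\Ext^i_A(\uA,P)\cong\Ext^{d-i}_A(P,\uA)$ for each finitely generated projective $P$. The right-hand side vanishes for $i\neq d$, and $\Hom_A(Ae,\uA)=e\uA=0$, so
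\begin{equation}\label{e:vanish}
\Ext^i_A(\uA,A)=0\text{ for }i<d,\qquad\Ext^i_A(\uA,Ae)=0\text{ for all }i.
\end{equation}
This is the only consequence of the duality needed for Theorem~\ref{t:one}. For Theorem~\ref{t:two} we need the duality for complexes, and we include its short proof.

\begin{prop}[{cf.~\cite[Lem.~4.1]{K}, \cite[Thm.~2.8]{P}}]\label{p:dual}
If $A$ is bimodule internally $d$-Calabi--Yau with respect to $e$, then there is a functorial isomorphism
\[\D\Hom_{\DA}(K,N)\cong\Hom_{\DA}(N,K[d])\]
for $K\in\Dfd(A)$ and $N\in\DA$. Moreover, $A$ and $A^{\op}$ are internally $d$-Calabi--Yau with respect to $e$.
\end{prop}

\begin{proof}
For arbitrary complexes we have $\RHom_A(K,N)\cong\RHom_{\Aenv}(A,\Hom_\KK(K,N))$. Applied to modules, this gives $\gldim A\leq d$. If $K\in\Dfd(A)$, then the natural maps $N\otimes_\KK\D K\to\Hom_\KK(K,N)$ and $K\to\D\D K$ are quasi-isomorphisms. Since $A$ is perfect over $\Aenv$, the first gives
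\[\RHom_A(K,N)\cong\Omega_A\ltens_{\Aenv}(N\otimes_\KK\D K)\cong\D K\ltens_A\Omega_A\ltens_AN,\]
and then the second gives $\D\RHom_A(K,N)\cong\RHom_A(\Omega_A\ltens_AN,K)$. As
\[\RHom_A(C\ltens_AN,K)\cong\RHom_A(N,\RHom_A(C,K))=0,\]
the map $\psi$ identifies $\RHom_A(\Omega_A\ltens_AN,K)$ with $\RHom_A(N,K[d])$, and we take $\HH^0$. Specialising to shifts of modules shows that $A$ is internally $d$-Calabi--Yau. So is $A^{\op}$, since the bimodule condition is symmetric under exchanging the factors of $\Aenv$.
\end{proof}

\section{From injective resolutions to cluster-tilting objects}\label{s:ct}

Write $T=eA$ and $F=\Hom_B(T,-)\colon\Mod B\to\Mod A$. The functor $F$ is right adjoint to the exact functor $M\mapsto eM$, and so preserves injectives. The counit $eFX=\Hom_B(B,X)\to X$ is an isomorphism, so $F$ is fully faithful. The following lemma holds for any ring $A$ and idempotent $e$.

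\begin{lem}[{cf.~\cite{APT}}]\label{l:compare}
Let $N$ be an $A$-module with $\Ext^i_A(\uA,N)=0$ for $i<n$. Then multiplication by $e$ induces isomorphisms
\[\Ext^i_A(M,N)\isoto\Ext^i_B(eM,eN)\]
for all $M\in\Mod A$ and $i\leq n-2$.
\end{lem}

\begin{proof}
Let $I^\bullet$ be a minimal injective resolution of $N$, so that $Z^i=\ker(I^i\to I^{i+1})$ is essential in $I^i$. Note that $\Hom_A(\uA,I^i)$ is the largest submodule of $I^i$ annihilated by $e$. We claim that it is zero for $i<n$, starting from $I^{-1}=0$. Indeed, if it is zero for $i-1$, then $\Hom_A(\uA,Z^i)=\Ext^i_A(\uA,N)=0$. So the submodule in question meets $Z^i$ trivially, and is zero.

For $i<n$, embed $eI^i$ in an injective $B$-module $J$. The kernel of the adjoint map $I^i\to FJ$ is annihilated by $e$, so this map is a monomorphism, and splits. Consequently $eI^i$ is injective, and $\Hom_A(M,I^i)\to\Hom_B(eM,eI^i)$ is bijective, because both statements hold for $FJ$ in place of $I^i$. Thus $eI^0\to\dots\to eI^{n-1}$ begins an injective resolution of $eN$, and the complexes computing the two sides agree in degrees less than $n$.
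\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:one}]
By \eqref{e:vanish} and Lemma~\ref{l:compare}, every $A$-module $M$ satisfies
\begin{align}
\Ext^i_A(M,Ae)&\isoto\Ext^i_B(eM,B)&&\text{for all }i,\label{e:B}\\
\Ext^i_A(M,A)&\isoto\Ext^i_B(eM,T)&&\text{for }i\leq d-2.\label{e:T}
\end{align}

(i) If $M\in\fgmod A$, then $eM$ is a Noetherian $B$-module, since each submodule $U\subseteq eM$ is recovered from $AU\subseteq M$ as $eAU$. In particular $B$ is left Noetherian and $T\in\fgmod B$. For any $B$-module $X$, \eqref{e:B} gives
\[\Ext^{d+1}_B(X,B)\cong\Ext^{d+1}_A(FX,Ae)=0,\]
so ${}_BB$ has injective dimension at most $d$. The same argument applies to $A^{\op}$.

(iii) Taking $M=A$ and $i=0$ in \eqref{e:B} and \eqref{e:T}, we see that right multiplication gives isomorphisms $Ae\isoto\Hom_B(T,B)=FB$ and $A\isoto\End_B(T)^{\op}=FT$. Also $\Hom_B(B,T)=eA$, so the sums of composites $T\to B\to T$ correspond to the elements of $AeA$. Hence $\uA\isoto\sEnd_B(T)^{\op}$.

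(ii) Taking $M=A$ and $i>0$ shows that $T\in\GP(B)$, and that $\Ext^i_B(T,T)=0$ for $0<i<d-1$. Now let $X\in\GP(B)$, and choose an exact sequence
\[0\to X\to P^0\to P^1\to\cdots\]
with $P^j\in\add B$. Each $FP^j\in\add Ae$ is finitely generated projective, and $FX$ is the kernel of $FP^0\to FP^1$. Therefore
\begin{equation}\label{e:pd}
FX\in\fgmod A\quad\text{and}\quad\pdim_AFX\leq d-2.
\end{equation}
We show that each of the two orthogonality conditions on $X$ makes $FX$ projective, and hence forces $X\cong eFX\in\add T$.

Suppose that $\Ext^i_B(T,X)=0$ for $0<i<d-1$. Since $T\in\GP(B)$, the $P^j$ are acyclic for $F$, so $\HH^i(FP^\bullet)=\Ext^i_B(T,X)$. Thus
\[0\to FX\to FP^0\to\dots\to FP^{d-1}\]
is exact. This exhibits $FX$ as a $d$-th syzygy, which is projective as $\gldim A\leq d$.

Suppose instead that $\Ext^i_B(X,T)=0$ for $0<i<d-1$. By \eqref{e:T}, we have $\Ext^i_A(FX,A)=0$ for $0<i\leq d-2$. A non-zero finitely generated $A$-module $M$ of finite projective dimension $p$ has $\Ext^p_A(M,A)\neq0$, so $FX$ is projective by \eqref{e:pd}.

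Finally, a finite generating set of the $A$-module $FX=\Hom_B(T,X)$ defines a right $\add T$-approximation of $X$. A surjection $B^r\to X$ embeds the right $A$-module $\Hom_B(X,T)$ in $(eA)^r$, so this module too has a finite generating set, which defines a left $\add T$-approximation.
\end{proof}

\begin{rem}\label{r:onesided}
The hypothesis on $A^{\op}$ was used only at the end of (i), through the statements $\gldim A^{\op}\leq d$ and $\Ext^*_{A^{\op}}(\uA,eA)=0$. Both follow from the other hypotheses. The first holds because the left and right global dimensions of a Noetherian ring agree. For the second, let $S$ be the left module $\D\uA$. The duality of Definition~\ref{d:icy}, being functorial in $N=A$, shows that $\RHom_A(S,A)\cong\uA[-d]$ as complexes of right modules. Since $S$ is perfect, biduality gives $\RHom_{A^{\op}}(\uA,A)\cong S[-d]$, whence $\RHom_{A^{\op}}(\uA,eA)\cong eS[-d]=0$.

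We also note that the proof above never uses the field. Conclusions (i)--(iii) hold for any Noetherian ring of global dimension at most $d$ which satisfies \eqref{e:vanish} and $\Ext^*_{A^{\op}}(\uA,eA)=0$.
\end{rem}

\section{A complex for the stable Calabi--Yau property}\label{s:cy}

To apply Proposition~\ref{p:dual}, we need to know that certain morphisms in $\DA$ are just homotopy classes of chain maps.

\begin{lem}\label{l:window}
Let $M$ be an $A$-module and $K=(K^0\to\dots\to K^d)$ a complex of $A$-modules in degrees $0,\dots,d$. Assume that $M$, $K^0$ and $K^d$ have projective dimension at most $d-2$, and that for $0<i<d$ the module $K^i$ is projective with $\Ext^q_A(M,K^i)=0$ for all $q>0$. Then the canonical maps
\begin{align*}
\coker\bigl(\Hom_A(K^1,M)\to\Hom_A(K^0,M)\bigr)&\to\Hom_{\DA}(K,M),\\
\coker\bigl(\Hom_A(M,K^{d-1})\to\Hom_A(M,K^d)\bigr)&\to\Hom_{\DA}(M,K[d])
\end{align*}
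are isomorphisms.
\end{lem}

\begin{proof}
Choose an injective resolution $M\to I$ and a projective resolution $Q\to M$. The two maps are obtained by applying $\HH^0$ to the maps of complexes
\[\Hom_A(K,M)\to\Hom_A(K,I),\qquad\Hom_A(M,K[d])\to\Hom_A(Q,K[d]).\]
It therefore suffices to show that their cones have no cohomology in degrees $-1$ and $0$.

The brutal truncations of $K$ induce a finite filtration of each cone, with one subquotient for each $K^i$. For the first cone, the cohomology of this subquotient consists of the groups $\Ext^q_A(K^i,M)$ with $q>0$, placed in degree $q-i$. For the second, it consists of the groups $\Ext^q_A(M,K^i)$ with $q>0$, placed in degree $q-(d-i)$. By assumption, these groups vanish unless $i\in\{0,d\}$ and $1\leq q\leq d-2$. So in both cases the subquotients have cohomology only in degrees lying in $[1,d-2]$ or $[1-d,-2]$, and neither range contains $-1$ or $0$.
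\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:two}]
Proposition~\ref{p:dual} shows that Theorem~\ref{t:one} applies, giving (i)--(iii). Let $X,Y\in\GP(B)$. Splicing the sequences which define $\Sigma X,\dots,\Sigma^{d-1}X$ gives an exact complex
\[E=(X\to E^1\to\dots\to E^{d-1}\to\Sigma^{d-1}X)\]
in degrees $0,\dots,d$, with $E^i\in\add B$ for $0<i<d$. Put $K=FE$ and $M=FY$.

The terms of $K$ are finitely generated by \eqref{e:pd}, and $eK\cong E$ is exact. So the cohomology of $K$ is finitely generated over $\uA$, and $K\in\Dfd(A)$. The hypotheses of Lemma~\ref{l:window} also hold. The bounds on projective dimension are \eqref{e:pd}, we have $K^i\in\add Ae$ for $0<i<d$, and $\Ext^q_A(M,Ae)\cong\Ext^q_B(Y,B)=0$ for $q>0$ by \eqref{e:B}. Since $F$ is fully faithful, the lemma yields
\begin{align*}
\Hom_{\DA}(K,M)&\cong\coker\bigl(\Hom_B(E^1,Y)\to\Hom_B(X,Y)\bigr),\\
\Hom_{\DA}(M,K[d])&\cong\coker\bigl(\Hom_B(Y,E^{d-1})\to\Hom_B(Y,\Sigma^{d-1}X)\bigr).
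\end{align*}
In $\GP(B)$, the map $X\to E^1$ is an inflation into an injective object, and $E^{d-1}\to\Sigma^{d-1}X$ is a deflation from a projective one. The two cokernels are thus $\sHom_B(X,Y)$ and $\sHom_B(Y,\Sigma^{d-1}X)$, and Proposition~\ref{p:dual} gives
\[\D\sHom_B(X,Y)\cong\D\Hom_{\DA}(K,M)\cong\Hom_{\DA}(M,K[d])\cong\sHom_B(Y,\Sigma^{d-1}X).\]
The third space is finite dimensional, because $M$ is perfect and $K$ has finite dimensional total cohomology. Hence $\sGP(B)$ is $\Hom$-finite.

Each of the three isomorphisms is natural with respect to morphisms of $Y$ and chain maps of $E$. Any morphism $f\colon X\to X'$ extends to a chain map $E\to E'$, whose component in degree $d$ represents $\Sigma^{d-1}f$ by the definition of $\Sigma$. So the composite is functorial in both $X$ and $Y$.
\end{proof}

\begin{thebibliography}{APT92}

\bibitem[Ami09]{A} C.~Amiot, \emph{Cluster categories for algebras of global dimension $2$ and quivers with potential}, Ann. Inst. Fourier (Grenoble) \textbf{59} (2009), 2525--2590.

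\bibitem[AIR15]{AIR} C.~Amiot, O.~Iyama and I.~Reiten, \emph{Stable categories of Cohen--Macaulay modules and cluster categories}, Amer. J. Math. \textbf{137} (2015), 813--857.

\bibitem[APT92]{APT} M.~Auslander, M.~I.~Platzeck and G.~Todorov, \emph{Homological theory of idempotent ideals}, Trans. Amer. Math. Soc. \textbf{332} (1992), 667--692.

\bibitem[Buc21]{B} R.-O.~Buchweitz, \emph{Maximal Cohen--Macaulay modules and Tate cohomology}, Math. Surveys Monogr. \textbf{262}, Amer. Math. Soc., 2021.

\bibitem[Guo11]{G} L.~Guo, \emph{Cluster tilting objects in generalized higher cluster categories}, J. Pure Appl. Algebra \textbf{215} (2011), 2055--2071.

\bibitem[Iya07]{I} O.~Iyama, \emph{Auslander correspondence}, Adv. Math. \textbf{210} (2007), 51--82.

\bibitem[IY18]{IY} O.~Iyama and D.~Yang, \emph{Silting reduction and Calabi--Yau reduction of triangulated categories}, Trans. Amer. Math. Soc. \textbf{370} (2018), 7861--7898.

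\bibitem[KY16]{KY} M.~Kalck and D.~Yang, \emph{Relative singularity categories I: Auslander resolutions}, Adv. Math. \textbf{301} (2016), 973--1021.

\bibitem[Kel08]{K} B.~Keller, \emph{Calabi--Yau triangulated categories}, Trends in representation theory of algebras and related topics, Eur. Math. Soc., 2008, 467--489.

\bibitem[KR07]{KR} B.~Keller and I.~Reiten, \emph{Cluster-tilted algebras are Gorenstein and stably Calabi--Yau}, Adv. Math. \textbf{211} (2007), 123--151.

\bibitem[Pre17]{P} M.~Pressland, \emph{Internally Calabi--Yau algebras and cluster-tilting objects}, Math. Z. \textbf{287} (2017), 555--585; arXiv:1510.06224.

\bibitem[Tom26]{T} R.~Tomonaga, \emph{Auslander correspondence for higher stable dg categories and cluster Morita theory}, arXiv:2608.30740.

\bibitem[Wu21]{W1} Y.~Wu, \emph{Relative cluster categories and Higgs categories}, arXiv:2109.03707.

\bibitem[Wu25]{W2} Y.~Wu, \emph{Silting reduction, relative AGK's construction and Higgs construction}, arXiv:2510.00470.

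\end{thebibliography}
\end{document}
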